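\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsthm,fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bt}{\mathbf t}
\newcommand{\bc}{\mathbf c}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sumstar}[1]{\sideset{}{^*}\sum_{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{Sums of four almost equal squares of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every sufficiently large integer $n\equiv4\pmod{24}$ can be written as $p_1^2+\dots+p_4^2$, with primes satisfying $|p_j-(n/4)^{1/2}|\le n^{1/2-c/\log\log n}$ for an absolute constant $c>0$. Kumchev and Li obtained almost equal representations of all large admissible integers with five primes, in a shorter interval; with four primes their result has an exceptional set of power size. More generally, we find a point with prime coordinates within the same distance of any point of the sphere $|\bx|^2=n$ in the positive orthant.
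\end{abstract}

\maketitle

\section{Introduction}

Hua \cite{Hua} showed in 1938 that five squares of primes suffice to represent every large $n\equiv5\pmod{24}$. One may ask in addition that the primes be nearly equal. Thus, for $s\ge4$ and a large integer $n\equiv s\pmod{24}$, one seeks a solution of
\begin{equation}\label{eq1.1}
 \begin{cases}
 n=p_1^2+\dots+p_s^2,\\
 \big|p_j-(n/s)^{1/2}\big|\le H\qquad(j=1,\dots,s),
 \end{cases}
\end{equation}
with $H=o(n^{1/2})$. There are two parameters to reduce, the length $H$ and the number $s$.

Earlier work deals with the length $H=n^{\theta/2}$. For $s=5$, Liu and Zhan \cite{LZ} reached $\theta>9/10$ under the Generalized Riemann Hypothesis. Bauer \cite{Ba} gave the first unconditional exponent, and Liu, L\"u and Zhan \cite{LLZ} obtained $\theta>9/10$ unconditionally. The main theorem of Kumchev and Li \cite{KL} extends the range to $\theta>8/9$. Smaller exponents are known with more variables: $19/24$ \cite{WW} and $31/40$ \cite{KLiu} for $s\ge7$, then $2/3$ \cite{MS} and $0.525$ \cite{Sa} for larger $s$.

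For $s=4$ the known results allow exceptions. Let $E_4(X;H)$ count the $n\equiv4\pmod{24}$ with $|n-X|\le HX^{1/2}$ for which \eqref{eq1.1} is insoluble. Kumchev and Li deduce their five-square theorem from the bound
\[
 E_4(X;X^{\theta/2})\ll X^{(16-11\theta)/14+\eps}\qquad(8/9<\theta<1),
\]
whose exponent tends to $5/14$ as $\theta\to1$. Recently Green and Peluse \cite{GP} proved that every large $n\equiv4\pmod{24}$ is a sum of four squares of primes, without a condition on their sizes. They also report a related simultaneous proof by Ding, Li, Liu, Sun and Zhao.

Our first theorem lowers the number of variables in \eqref{eq1.1} from five to four, with no exceptional set.

\begin{thm}\label{thm1}
There is an absolute constant $c>0$ such that \eqref{eq1.1} is soluble with $s=4$ and $H=n^{1/2-c/\log\log n}$ for every sufficiently large $n\equiv4\pmod{24}$.
\end{thm}

The direction $(1,1,1,1)$ plays no special role, and we deduce Theorem \ref{thm1} from a covering theorem for the sphere.

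\begin{thm}\label{thm2}
There is an absolute constant $c_0>0$ with the following property. Let $N\equiv4\pmod{24}$ be sufficiently large, and let $\xi_1,\dots,\xi_4$ be any non-negative real numbers with $\xi_1^2+\dots+\xi_4^2=N$. Then there are primes $p_1,\dots,p_4$ with
\[
 N=p_1^2+\dots+p_4^2,\qquad |p_j-\xi_j|\le N^{1/2-c_0/\log\log N}\quad(j=1,\dots,4).
\]
\end{thm}

For five squares, it follows that one of the primes can be prescribed.

\begin{thm}\label{thm3}
Let $n\equiv5\pmod{24}$ be sufficiently large and let $H=n^{1/2-c/\log\log n}$. Then every prime $p_5$ with $|p_5-(n/5)^{1/2}|\le H$ occurs in a solution of \eqref{eq1.1} with $s=5$.
\end{thm}

The gain over \cite{KL} is in the number of free primes. Our intervals are longer than theirs, and we do not lower the exponent $8/9$ for five squares.

The plan of the proof is that of Green and Peluse. They force $p_1^2+p_2^2$ and $p_3^2+p_4^2$ to have many prime factors and average over the resulting representations as sums of two squares. The count of solutions is then controlled by a Gowers $U^3$-norm. The estimate they use for that norm saves a factor $\exp((\log N)^\kappa)$ for some $\kappa>0$. Theorem \ref{thm2} needs about $\log N/\log\log N$ prime factors, and hence a saving of a power of $N$. We prove such an estimate in Section \ref{sec4}, without any inverse theorem for Gowers norms.

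\begin{notation}
We write $\e(x)=\exp(2\pi ix)$, and $\|x\|$ is the distance from $x$ to $\Z$. The functions $\Lambda,\mu,\phi,\tau$ have their usual meanings, $c_l(n)$ is Ramanujan's sum, and $r_2(n)$ counts representations as a sum of two squares. We put $\widehat f(\theta)=\sum_nf(n)\e(\theta n)$. The notation $a\sim A$ means $A\le a<2A$, and a star restricts a sum to reduced residues or to primitive characters. The letter $C$ denotes an absolute constant and $\eps$ an arbitrarily small positive number; both may change from line to line.
\end{notation}

\section{Outline of the method}\label{sec2}

We concentrate on Theorem \ref{thm2}. Let $0<\eta\le10^{-3}$ be a small absolute constant, to be fixed in Section \ref{sec5}, and let $N$ be large in terms of $\eta$. Put
\[
 X=N^{1/2},\qquad L=\log N,\qquad Q=X^\eta .
\]

We first define a model for $\Lambda$. Let $\mathcal Z$ consist of the pairs $(\chi,\rho)$, where $\chi$ is a primitive character of conductor at most $Q$ and $\rho$ is a zero of $L(s,\chi)$ with $\re\rho\ge\frac12$ and $|\im\rho|\le Q^2$. Zeros are counted with multiplicity and given the sign $\nu_\rho=-1$. We also include in $\mathcal Z$ the pair $(1,1)$, which represents the pole of $\zeta(s)$, with $\nu_1=1$.

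By the classical zero-free region, all these zeros satisfy $1-\re\rho\gg1/\log Q$, with at most one exception. The exceptional zero is real and simple and belongs to a real character $\tilde\chi$. Its conductor $\tilde r$ tends to infinity with $N$. We set $\tilde r=1$ if there is no exception. Gallagher's density theorem \cite[Theorem 6]{Ga} states that
\[
 \sum_{r\le T}\ \sumstar{\chi\bmod r}N(\sigma,T,\chi)\ll T^{C(1-\sigma)},
\]
where $N(\sigma,T,\chi)$ counts the zeros with $\re\rho\ge\sigma$ and $|\im\rho|\le T$. For small $\eta$, partial summation therefore gives
\begin{equation}\label{eq2.1}
 \sideset{}{'}\sum_{(\chi,\rho)\in\mathcal Z}X^{(\re\rho-1)/2}\ll\exp\big(-1/(C\eta)\big),
\end{equation}
where the dash omits the pole and the exceptional zero.

For a primitive character $\chi$ modulo $r$, put
\[
 \Lambda_\chi(n)=\frac r{\phi(r)}\,\bar\chi(n)\sum_{\substack{l\le Q/r\\(l,r)=1}}\frac{\mu(l)c_l(n)}{\phi(l)},
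 \qquad\text{and let}\qquad
 \Lambda^\sharp(n)=\sum_{(\chi,\rho)\in\mathcal Z}\nu_\rho\, n^{\rho-1}\Lambda_\chi(n).
\]
The term $\rho=1$ is Heath-Brown's approximant \cite{HB}, and corrections of this kind for the zeros were used by Green \cite{Gr}. The function $\Lambda^\sharp$ is real, since $\mathcal Z$ is closed under conjugation. From $c_l(n)=\sum_{d\mid(l,n)}d\mu(l/d)$ we obtain
\begin{equation}\label{eq2.2}
 \Lambda_\chi(n)=\bar\chi(n)\sum_{d\mid n,\ d\le Q}\lambda_{d,\chi},\qquad \lambda_{d,\chi}\ll L^2 .
\end{equation}
Hence $\Lambda^\sharp(n)\ll L^2\tau(n)$ for $n\ge X^{1/2}$, by \eqref{eq2.1}.

Let $c_1\in(0,1]$ be the absolute constant specified at the end of Section \ref{sec4}, and put
\[
 J=\Big\lfloor\frac{c_1\eta L}{400\log L}\Big\rfloor,\qquad\Delta=2^{J/8},\qquad H=X/\Delta .
\]
Note that $\Delta\ll X^\eps$. Choose $2J$ distinct primes $p\equiv1\pmod4$ in $(L,L^2]$ that do not divide $N\tilde r$. Let $D$ be the product of $J$ of them and $D'$ the product of the others. Then
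\begin{equation}\label{eq2.3}
 2^J\le DD'\le Q^{c_1/50},\qquad\sum_{p\mid DD'}\frac1p\le1 .
\end{equation}
Factor each of these primes as $\pi_p\bar\pi_p$ in $\Z[i]$. Let $\mathcal S$ be the set of the $2^J$ products formed by choosing one of $\pi_p,\bar\pi_p$ for each $p\mid D$. Its elements have norm $D$, and no two are associates. Define $\mathcal S'$ from $D'$ in the same way. Following \cite{GP}, we set
\[
 T(g_1,\dots,g_4)=4^{-J}\sum_{\delta\in\mathcal S}\sum_{\delta'\in\mathcal S'}
 \ \sum_{\substack{|\bx|^2=N\\ \delta\mid x_1+ix_2,\ \delta'\mid x_3+ix_4}}g_1(x_1)\cdots g_4(x_4).
\]

Add $3H$ to each $\xi_j$ and project the resulting point radially onto the sphere. This moves the point by at most $12H$, so we may assume that $\xi_j\ge2H$ for all $j$. Fix a smooth even function $W$, supported in $[-1,1]$, non-increasing on $[0,1]$ and equal to $1$ on $[0,\frac12]$. Put $W_j(t)=W((t-\xi_j)/H)$, so that $W_j$ is supported in $[H,2X]$. We shall prove three estimates.

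\begin{proposition}\label{prop1}
Let $I\subseteq[H,2X]$ be an interval and let $f=(\Lambda-\Lambda^\sharp)1_I$. Then
\[
 \sum_{n\in\Z}\sum_{\mathbf h\in\Z^3}\prod_{\omega\in\{0,1\}^3}f(n+\omega\cdot\mathbf h)\ll X^4Q^{-c_1}.
\]
\end{proposition}

\begin{proposition}\label{prop2}
We have
\[
 T(W_1\Lambda,\dots,W_4\Lambda)-T(W_1\Lambda^\sharp,\dots,W_4\Lambda^\sharp)\ll\frac{X^2L^C}{DD'\Delta^4}.
\]
\end{proposition}

\begin{proposition}\label{prop3}
If $\eta$ is small enough, then
\[
 T(W_1\Lambda^\sharp,\dots,W_4\Lambda^\sharp)\gg\frac{X^2}{DD'\Delta^3}.
\]
\end{proposition}

In Section \ref{sec3} we derive Proposition \ref{prop2} from Proposition \ref{prop1}. Propositions \ref{prop1} and \ref{prop3} are proved in Sections \ref{sec4} and \ref{sec5}.

Since $\Delta$ exceeds every fixed power of $L$, the last two propositions and \eqref{eq2.3} give
\[
 T(W_1\Lambda,\dots,W_4\Lambda)\gg X^2/Q .
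\]
By the divisor bound, the solutions in which some $x_j$ is a proper prime power contribute $O(X^{3/2+\eps})$. There is therefore a solution in primes, each within $13H$ of the original $\xi_j$. This proves Theorem \ref{thm2} with $c_0=c_1\eta/8000$.

\section{Proof of Theorem \ref{thm2}: Passing to the model}\label{sec3}

Here we assume Proposition \ref{prop1} and prove Proposition \ref{prop2}. The argument is that of \cite[Proposition 1.2]{GP}, with a larger $J$ and with weights bounded by the divisor function.

By telescoping and symmetry, it suffices to estimate $T=T(g_1,\dots,g_4)$ when $g_1=W_1(\Lambda-\Lambda^\sharp)$ and each $g_j$ is real, supported in $[H,2X]$ and $O(L^2\tau(n))$. For $w\in\Z[i]$, put
\[
 a(w)=2^{-J}\sum_{\delta\in\mathcal S}g_1(\re\delta w)\,g_2(\im\delta w),\qquad
 \Omega=\{w\in\Z[i]:D|w|^2\equiv N\ (\mathrm{mod}\ D')\}.
\]
Define $b(w')$ and $\Omega'$ in the same way, using $g_3,g_4,\mathcal S'$ and interchanging $D$ and $D'$. Then $T$ is the sum of $a(w)b(w')$ over the solutions of $D|w|^2+D'|w'|^2=N$. Repeated use of Cauchy's inequality gives
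\begin{align}
 T^2&\le\sum_{w\in\Omega}a(w)^2\sum_{m,m'}r_2(m)\bigg(\sum_{|w'|^2=m'}b(w')\bigg)^2\notag\\
 &\le\sum_{w\in\Omega}a(w)^2\bigg(\sum_{m,m'}r_2(m)^2r_2(m')^3\bigg)^{1/2}\bigg(\sum_{w'\in\Omega'}b(w')^4\bigg)^{1/2},\label{eq3.1}
\end{align}
where $m,m'$ run over the positive solutions of $Dm+D'm'=N$.

Shiu's theorem \cite{Sh} states, in particular, that
\[
 \sum_{\substack{n\le y\\ n\equiv a\ (\mathrm{mod}\ q)}}\tau(n)^5\ll\frac yq(\log y)^C\qquad\big((a,q)=1,\ q\le y^{1/2}\big).
\]
Since $m$ and $m'$ lie in reduced classes modulo $D'$ and $D$, the middle sum in \eqref{eq3.1} is $O(X^2L^C/(DD'))$. We claim that also, for each $\delta\in\mathcal S$,
\begin{equation}\label{eq3.2}
 \sum_{\substack{1\le x,y\le2X,\ \delta\mid x+iy\\ x^2+y^2\equiv N\ (\mathrm{mod}\ D')}}\tau(x)^4\tau(y)^4\ll\frac{X^2L^C}{DD'} .
\end{equation}
Indeed, by Shiu's theorem a class $(x,y)$ modulo the squarefree number $DD'$ contributes
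\[
 \ll\tau((x,DD'))^4\,\tau((y,DD'))^4\,X^2L^C(DD')^{-2}.
\]
Modulo each $p\mid DD'$ at most $p$ classes are allowed, and at most four of them have $p\mid xy$. The divisor factors therefore sum to at most $\prod_{p\mid DD'}(p+C)\ll DD'$, and \eqref{eq3.2} follows. Its analogue for $\mathcal S'$ and H\"older's inequality show that the last sum in \eqref{eq3.1} is $O(X^2L^C/(DD'))$.

Since $2^J=\Delta^8$, it remains to prove that
\begin{equation}\label{eq3.3}
 \sum_{w\in\Omega}a(w)^2\ll2^{-J}\frac{X^2L^C}{DD'} .
\end{equation}
Expand the square as an average over $\delta_1,\delta_2\in\mathcal S$. The terms with $\delta_1=\delta_2$ are acceptable by \eqref{eq3.2}. If $\delta_1\ne\delta_2$, write $\delta_2\bar\delta_1=u+iv$. Then $u^2+v^2=D^2$, and $uv\ne0$ because $\delta_2/\delta_1$ is not a unit. With $x+iy=\delta_1w$, the corresponding term is
\begin{equation}\label{eq3.4}
 \sum_{x,y}g_1(x)\,g_2(y)\,g_1\Big(\frac{ux-vy}D\Big)\,g_2\Big(\frac{vx+uy}D\Big),
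\end{equation}
summed over the range in \eqref{eq3.2}.

Fix the classes of $x$ and $y$ modulo $DD'$ and absorb these conditions into the first two factors. Let $P$ be a prime in $(10X,20X)$. All four arguments in \eqref{eq3.4} are integers of size at most $3X$, so the sum may be taken over $(\Z/P\Z)^2$. As $P\nmid uvD$, the four linear forms are pairwise independent modulo $P$. Three applications of Cauchy's inequality (the generalized von Neumann inequality, see \cite{Go}) bound the sum by $P^2X^\eps$ times the $U^3(\Z/P\Z)$-norm of the first factor. The eighth power of this norm is $P^{-4}$ times the sum over cubes in $\Z$, since there is no wrap-around.

The first factor is an average of functions $(\Lambda-\Lambda^\sharp)(x)1_I(x)\e(\theta x)$, and the linear phase does not affect the norm. By the triangle inequality and Proposition \ref{prop1}, its norm is $O(Q^{-c_1/8})$. Thus \eqref{eq3.4} is
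\[
 \ll(DD')^2X^{2+\eps}Q^{-c_1/8}\ll2^{-J}X^2/(DD'),
\]
by \eqref{eq2.3}. This proves \eqref{eq3.3}, and hence Proposition \ref{prop2}.

\section{Exponential sum and Gowers norm estimates}\label{sec4}

\subsection{Linear phases}

\begin{lemma}\label{lem4.1}
For every interval $I\subseteq[H,2X]$ and every real $\theta$,
\[
 \sum_{n\in I}\big(\Lambda(n)-\Lambda^\sharp(n)\big)\e(\theta n)\ll X^{1+\eps}Q^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $G(\chi)$ be the Gauss sum and $\chi^*$ the primitive character inducing $\chi$. For a reduced fraction $a/q$ with $q\le Q$, put
\[
 \lambda_{a/q}(n)=\frac1{\phi(q)}\sum_{\chi\bmod q}\chi(a)G(\bar\chi)\sum_{\rho:\,(\chi^*,\rho)\in\mathcal Z}\nu_\rho n^{\rho-1}.
\]
If $\chi^*$ has conductor $r$ and $q=rl$, then $G(\bar\chi)=\mu(l)\bar\chi^*(l)G(\bar\chi^*)$. This vanishes unless $(l,r)=1$, in which case
\[
 G(\bar\chi)\sumstar{a\bmod q}\chi(a)\e(-an/q)=r\bar\chi^*(n)\mu(l)c_l(n).
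\]
Consequently
\begin{equation}\label{eq4.1}
 \Lambda^\sharp(n)=\sum_{q\le Q}\ \sumstar{a\bmod q}\lambda_{a/q}(n)\e(-an/q).
\end{equation}

For $|\gamma|\le Q^2$ we have $\sum_{n\in I}n^{i\gamma}\e(\beta n)\ll X^{1+\eps}(1+X\|\beta\|)^{-1/2}$. Indeed, on a range $n\sim X'$ this follows from the first derivative test if $|\gamma|\le X'\|\beta\|$, and from the second derivative test otherwise. By partial summation and \eqref{eq2.1},
\begin{equation}\label{eq4.2}
 \sum_{n\in I}\lambda_{a/q}(n)\e(\beta n)\ll X^{1+\eps}\big(q+qX\|\beta\|\big)^{-1/2}.
\end{equation}
Let $a/q$ be the fraction in \eqref{eq4.1} nearest to $\theta$, and put $\beta=\theta-a/q$. The other fractions are at distance at least $1/(2Q^2)$ from $\theta$, so together they contribute $O(Q^3X^{1/2+\eps})$.

If $\|\beta\|>Q/(qX)$, then \eqref{eq4.2} disposes of $a/q$ as well. By Dirichlet's theorem there is then a reduced fraction $a'/q'$ with $Q<q'\le X/Q$ and $|\theta-a'/q'|\le q'^{-2}$. The sum with $\Lambda$ is covered by Vinogradov's bound $(Xq'^{-1/2}+X^{4/5}+(Xq')^{1/2})L^4$; see \cite[Theorem 13.6]{IK}.

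Suppose finally that $\|\beta\|\le Q/(qX)$. The explicit formula \cite[Proposition 5.25]{IK}, truncated at height $Q^2$, gives
\[
 \sum_{n\in I'}\Lambda(n)\chi(n)=\sum_{n\in I'}\ \sum_{\rho:\,(\chi^*,\rho)\in\mathcal Z}\nu_\rho n^{\rho-1}+O(XL^2Q^{-2})
\]
for $\chi$ modulo $q$ and any interval $I'\subseteq I$. The error term absorbs the zeros with $\re\rho<\frac12$ and the passage from integrals to sums. Hence
\[
 \sum_{n\in I'}\big(\Lambda(n)\e(an/q)-\lambda_{a/q}(n)\big)\ll q^{1/2}XL^2Q^{-2},
\]
and partial summation completes the proof.
\end{proof}

\subsection{Bilinear forms}

We quote a standard consequence of Weyl's inequality; see \cite[Lemma 4.5]{GT}.

\begin{lemma}\label{lem4.2}
There is an absolute constant $C$ such that the following holds. Let $0<\kappa\le\frac12$, $Y\ge\kappa^{-C}$ and $0<\lambda\le\kappa^C$. Let $P(s)=\theta s^j+\cdots$ be a real polynomial of degree at most $j$, where $j\in\{1,2\}$. If $\|P(s)\|\le\lambda$ for at least $\kappa Y$ integers $s\in[1,Y]$, then $\|q\theta\|\le\kappa^{-C}\lambda Y^{-j}$ for some integer $1\le q\le\kappa^{-C}$.
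\end{lemma}

In the next two proofs, $U\lesssim V$ and $V\gtrsim U$ mean that $U\le\kappa^{-C}V$ for an absolute constant $C$.

\begin{lemma}\label{lem4.3}
There are absolute constants $C_1,C_2$ with the following property. Let $0<\kappa\le\frac12$ and $B\le A$, and suppose that $Y=\lfloor\kappa^{C_1}B\rfloor\ge\kappa^{-C_1}$. Let $b_0$ be an integer with $|b_0|\le3B$, and let $u_s,v_t,\psi$ be real. Suppose that
\begin{equation}\label{eq4.3}
 \big\|(b_0+s-t)(u_s-v_t)-\psi\big\|\le A^{-1}
\end{equation}
for all $(s,t)$ in a set $\mathcal E\subseteq\{1,\dots,Y\}^2$ with $|\mathcal E|\ge\kappa Y^2$. Then some arc of $\mathbb R/\Z$ of length $(AB)^{-1}$ contains $u_s$ for at least $\kappa^{C_2}B$ of the values $s$ occurring in $\mathcal E$.
\end{lemma}

\begin{proof}
The constants implicit in $\lesssim$ will not depend on $C_1$, which we take to be large. Call $t$ a neighbour of $s$ if $(s,t)\in\mathcal E$. The set $S_0$ of those $s$ with at least $\kappa Y/2$ neighbours has at least $\kappa Y/2$ elements. If $t$ and $t'$ are neighbours of $s$, then subtraction in \eqref{eq4.3} gives
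\begin{equation}\label{eq4.4}
 \big\|(t'-t)u_s-P_{t,t'}(s)\big\|\le2A^{-1},
\end{equation}
where $P_{t,t'}$ is a linear polynomial depending only on $t$ and $t'$. We use this with one small and one large difference $t'-t$.

Each $s\in S_0$ has at least $\kappa Y/8$ pairs of consecutive neighbours with $0<t'-t\le4/\kappa$. There are at most $4Y/\kappa$ pairs with such a difference. One pair therefore serves for all $s$ in a set $S_1\subseteq S_0$ with $|S_1|\gtrsim Y$. This gives a positive integer $q\lesssim1$ and a linear polynomial $P$ with
\begin{equation}\label{eq4.5}
 qu_s\equiv P(s)+e_s\pmod1,\qquad|e_s|\le2A^{-1}\qquad(s\in S_1).
\end{equation}

Each $s\in S_1$ also has $\gtrsim Y^2$ pairs of neighbours with $t'-t\ge\kappa Y/8$. One such pair, with difference $d$, serves for all $s$ in a set $S_2\subseteq S_1$ with $|S_2|\gtrsim Y$. Eliminating $u_s$ between \eqref{eq4.4} and \eqref{eq4.5}, we find a linear polynomial $R$ with
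\begin{equation}\label{eq4.6}
 \|de_s-R(s)\|\le2qA^{-1}\qquad(s\in S_2).
\end{equation}
Since $|de_s|\le2Y/A\le2\kappa^{C_1}$, we have $\|R(s)\|\lesssim\kappa^{C_1}$ on $S_2$. By Lemma \ref{lem4.2}, the slope $\theta'$ of $R$ satisfies $\|q'\theta'\|\lesssim\kappa^{C_1}/Y$ for some $1\le q'\lesssim1$.

Choose $S_3\subseteq S_2$ inside one class modulo $q'$, with $|S_3|\gtrsim Y$. On $S_3$, the polynomial $R$ is congruent modulo $1$ to a real linear polynomial $\tilde R$ with $|\tilde R(s)|\lesssim\kappa^{C_1}$. As $C_1$ is large, $|de_s-\tilde R(s)|<\frac12$, and so \eqref{eq4.6} becomes $|de_s-\tilde R(s)|\le2q/A$. We divide by $d$ and substitute into \eqref{eq4.5}. For some real $\theta,\theta_0$, this yields
\begin{equation}\label{eq4.7}
 \|qu_s-\theta s-\theta_0\|\lesssim(AY)^{-1}\qquad(s\in S_3).
\end{equation}

Finally, some $t$ is a neighbour of $\gtrsim Y$ elements of $S_3$. For these $s$, \eqref{eq4.3} and \eqref{eq4.7} give
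\[
 \big\|(b_0+s-t)(\theta s+\theta_0-qv_t)-q\psi\big\|\lesssim\frac B{AY}\le\kappa^{C_1}.
\]
The polynomial on the left has leading term $\theta s^2$. Lemma \ref{lem4.2} provides $1\le q''\lesssim1$ with $\|q''\theta\|\lesssim B/(AY^3)$. By \eqref{eq4.7},
\[
 \|qq''u_s-q''\theta_0\|\lesssim\frac B{AY^2}\lesssim\frac{\kappa^{-2C_1}}{AB}\qquad(s\in S_3).
\]
These $u_s$ thus lie in $\lesssim\kappa^{-2C_1}$ arcs of length $(AB)^{-1}$, and the pigeonhole principle finishes the proof.
\end{proof}

The next lemma is the source of the power saving. Attaching a frequency to each multiplicative derivative of $f$ goes back to Gowers \cite{Go}. Frequencies are compared under dilation in a related way by Matom\"aki, Radziwi\l\l\ and Tao \cite{MRT}.

\begin{lemma}\label{lem4.4}
There is an absolute constant $c_2\in(0,1]$ such that the following holds. Let $f:\Z\to[-1,1]$ be supported on at most $2X$ consecutive integers, and put
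\begin{equation}\label{eq4.8}
 M=\sup_\theta|\widehat f(\theta)|,\qquad F(n)=\sum_{\mathbf h\in\Z^3}\ \prod_{\omega\in\{0,1\}^3\setminus\{0\}}f(n+\omega\cdot\mathbf h).
\end{equation}
If $1\le B\le A$, $AB\le2X$, $|\alpha_a|\le1$, $|\beta_b|\le1$ and $n_0\in\Z$, then
\[
 \sum_{a\sim A}\sum_{b\sim B}\alpha_a\beta_bF(ab+n_0)\ll X^{4+\eps}\Big(\frac1B+\frac MX\Big)^{c_2}.
\]
\end{lemma}

\begin{proof}
After translating $f$, we may take $n_0=0$. We set $\alpha_a=0$ unless $a\sim A$. Suppose that the sum has modulus at least $\kappa X^4$, where $0<\kappa\le\frac12$, and that $B\ge\kappa^{-C_0}$ for a large absolute constant $C_0$. It suffices to deduce that $M\gtrsim X^{1-\eps}$. Since $F\ll X^3$, we have $AB\gtrsim X$.

Put $f_k(n)=f(n)f(n+k)$, which vanishes unless $|k|\le2X$. Taking $h_3=k$ in \eqref{eq4.8}, we see that our sum equals
\[
 \sum_k\int_0^1|\widehat{f_k}(\theta)|^2\,\overline{\widehat{f_k}(\theta)}\,T_k(\theta)\,d\theta,\qquad
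 T_k(\theta)=\sum_{a\sim A}\sum_{b\sim B}\alpha_a\beta_bf(ab+k)\e(\theta ab).
\]
Let $\theta_k$ maximize $|\widehat{f_k}T_k|$. Both factors are $O(X)$, and $\int_0^1|\widehat{f_k}|^2\le2X$. Hence there is a set $\mathcal K$ of $\gtrsim X$ integers $k$ for which
\begin{equation}\label{eq4.9}
 |\widehat{f_k}(\theta_k)|\gtrsim X,\qquad|T_k(\theta_k)|\gtrsim X .
\end{equation}
We shall show that many of the $\theta_k$ nearly coincide.

Choose $\zeta_k$, unimodular on $\mathcal K$ and zero elsewhere, so that $\sum_k\zeta_kT_k(\theta_k)\gtrsim X^2$. We substitute $m=ab+k$ and apply Cauchy's inequality in $m$ and $b$. This gives
\[
 \sum_{m\in\Z}\sum_{b\sim B}\Big|\sum_a\alpha_a\zeta_{m-ab}\e(\theta_{m-ab}ab)\Big|^2\gtrsim XA^2B .
\]
Expand the square with variables $a$ and $a+h$, and return to $k=m-ab$. We obtain
\[
 \sum_{|h|\le A}\sum_{b\sim B}\ \sum_{k,\,k-hb\in\mathcal K}\Big|\sum_a\alpha_a\bar\alpha_{a+h}\e\big(ab(\theta_k-\theta_{k-hb})\big)\Big|\gtrsim XA^2B .
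\]
The terms with $h=0$ contribute $O(XAB)$ and may be discarded. For each $h$, the large sieve shows that the $\theta$ with $|\sum_a\alpha_a\bar\alpha_{a+h}\e(a\theta)|\gtrsim A$ are covered by $\lesssim1$ arcs of length $A^{-1}$. So there are real numbers $\psi_h$ such that $\gtrsim XAB$ triples $(k,h,b)$, with $0<|h|\le A$ and $b\sim B$, satisfy
\begin{equation}\label{eq4.10}
 k,\ k-hb\in\mathcal K,\qquad\big\|b(\theta_k-\theta_{k-hb})-\psi_h\big\|\le A^{-1}.
\end{equation}

Let $Y\le B$ be a positive integer. For $1\le s,t\le Y$, write
\[
 k=k_0+hs,\qquad b=b_0+s-t,\qquad\text{so that}\qquad k-hb=k_0-hb_0+ht .
\]
The triple $(k_0,h,b_0)$ takes $O(XAB)$ values. By averaging, for $\gtrsim XAB$ of them \eqref{eq4.10} holds for at least $\kappa'Y^2$ pairs $(s,t)$, where $\kappa'=\kappa^C$ does not depend on $Y$. We take $Y=\lfloor\kappa'^{C_1}B\rfloor$ and apply Lemma \ref{lem4.3} with $u_s=\theta_{k_0+hs}$ and $v_t=\theta_{k_0-hb_0+ht}$. This is permissible if $C_0$ is large. It follows that for $\gtrsim XA$ pairs $(k_0,h)$ there are $\gtrsim B^2$ pairs $s\ne s'$ for which $k=k_0+hs$ and $k'=k_0+hs'$ satisfy
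\begin{equation}\label{eq4.11}
 k,k'\in\mathcal K,\qquad\|\theta_k-\theta_{k'}\|\le(AB)^{-1}.
\end{equation}

Since $h$ divides $k-k'\ne0$, each pair $(k,k')$ arises $O(BX^\eps)$ times. Thus \eqref{eq4.11} has $\gtrsim X^{2-\eps}$ solutions. Some arc of length $\lesssim X^{-1}$ therefore contains $\theta_k$ for $\gtrsim X^{1-\eps}$ elements of $\mathcal K$. The function $|\widehat{f_k}|$ has Lipschitz constant $O(X^2)$. Subdividing the arc and using \eqref{eq4.9}, we find a single $\theta^*$ with $|\widehat{f_k}(\theta^*)|\gtrsim X$ for $\gtrsim X^{1-\eps}$ values of $k$. By Parseval's identity,
\[
 X^{3-\eps}\lesssim\sum_k|\widehat{f_k}(\theta^*)|^2=\int_0^1|\widehat f(\theta)|^2|\widehat f(\theta^*-\theta)|^2\,d\theta\le2XM^2 .\qedhere
\]
\end{proof}

Lemma \ref{lem4.4} remains valid if $ab$ is restricted to an interval $I'\subseteq[1,2X]$. Indeed, on the positive integers $1_{I'}(n)=\int w(t)n^{it}\,dt$ for some $w$ with $\int|w|\ll L$; see \cite[Lemma 13.11]{IK}.

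\subsection{Proof of Proposition \ref{prop1}}

Define $F$ by \eqref{eq4.8} with $f=(\Lambda-\Lambda^\sharp)1_I$. We must bound $\sum_nf(n)F(n)$. As $f\ll X^\eps$, Lemmas \ref{lem4.1} and \ref{lem4.4} and a dyadic dissection give
\begin{equation}\label{eq4.12}
 \sum_{\substack{a,b\ge B\\ ab\in I'}}\alpha_a\beta_bF(ab+n_0)\ll X^{4+\eps}\big(B^{-c_2}+Q^{-c_2/2}\big)
\end{equation}
for any interval $I'\subseteq I$ and any coefficients $\alpha_a,\beta_b\ll X^\eps$.

We decompose $\Lambda$ by Vaughan's identity \cite[Proposition 13.4]{IK}, with both parameters equal to $Q^{1/2}$. Its bilinear term contributes $O(X^{4+\eps}Q^{-c_2/2})$, by \eqref{eq4.12}. We decompose $\Lambda^\sharp$ by \eqref{eq2.2}, and remove the factors $\log n$ and $n^{\re\rho-1}$ by partial summation. In view of \eqref{eq2.1}, what remains is at most $O(X^\eps)$ times the largest modulus of a sum
\begin{equation}\label{eq4.13}
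 \sum_{d\le Q}\lambda_d\sum_{dm\in I'}\chi(m)m^{i\gamma}F(dm).
\end{equation}
Here $|\lambda_d|\le1$, $|\gamma|\le Q^2$, $I'\subseteq I$ is an interval, and $\chi$ has modulus $r\le Q$. By \eqref{eq4.12}, the terms with $d>Q^{c_2/4}$ contribute $O(X^{4+\eps}Q^{-c_2^2/4})$.

Now fix $d\le Q^{c_2/4}$ and put $g(m)=\chi(m)m^{i\gamma}1_{I'}(dm)$. Let $b$ be a prime in $(Q,2Q)$, so that $b\nmid r$. Every integer $m$ is uniquely of the form $ab+ry$ with $0\le y<b$. Then $\chi(m)=\chi(ab)$ and $|m-ab|<2Q^2$, whence $\sum_m|g(m)-g(ab)|\ll Q^4L$. Averaging over $b$, we obtain
\[
 \sum_mg(m)F(dm)\ll L\max_{0\le y<2Q}\bigg|\sum_{\substack{Q<b<2Q,\ b>y\\ b\text{ prime}}}\sum_ag(ab)F(dab+dry)\bigg|+Q^4X^{3+\eps}.
\]
The double sum has the form \eqref{eq4.12} in the variables $da$ and $b$, with $B=Q$ and $n_0=dry$. So it is $O(X^{4+\eps}Q^{-c_2/2})$. Summing over $d$, we conclude that \eqref{eq4.13} is $O(X^{4+\eps}Q^{-c_2^2/4})$. The proposition follows with $c_1=c_2^2/5$. \qed

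\section{Proof of Theorem \ref{thm2}: The main term}\label{sec5}

We first count lattice points on the sphere by Kloosterman's method (compare \cite[Chapter 20]{IK}), keeping track of the weight and the modulus. Let $\mu_\infty$ be the surface measure on $|\bt|^2=N$ divided by $2X$. For a function $g$ on $\Z^4$ of period $q$, define
\[
 \mathfrak S(g)=\sum_{k\ge1}\ \sumstar{a\bmod k}(kq)^{-4}\sum_{\by\bmod kq}g(\by)\,\e\big(a(|\by|^2-N)/k\big).
\]
This does not depend on the choice of the period.

\begin{lemma}\label{lem5.1}
Let $1\le q,U\le X^{1/100}$, and let $g$ have period $q$ and satisfy $|g|\le1$. Let $\Phi(\bt)=\Phi_1(t_1)\cdots\Phi_4(t_4)$, where each $\Phi_j$ is smooth and supported in $[0,2X]$, with $\Phi_j^{(m)}\ll_m(U/X)^m$ for $m\ge0$. Then
\[
 \sum_{|\bx|^2=N}\Phi(\bx)g(\bx)=\mathfrak S(g)\int\Phi\,d\mu_\infty+O\big((qU)^9X^{3/2+\eps}\big).
\]
\end{lemma}

\begin{proof}
At the cost of a factor $q^4$, we may take $g$ to be the indicator of a class $\mathbf a$ modulo $q$. We use the Farey dissection of order $\lfloor X\rfloor$. For given $k$ and $\beta$, the point $a/k+\beta$ lies on the arc around $a/k$ exactly when the inverse $\bar a$ lies in a certain interval modulo $k$. This interval is complete if $|\beta|\le1/(2kX)$ and empty if $|\beta|>1/(kX)$. By Poisson summation, the generating function at $a/k+\beta$ equals $\sum_{\bc\in\Z^4}S(a,k,\bc)\,I(\beta,\bc/(kq))$, where
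\begin{gather*}
 S(a,k,\bc)=(kq)^{-4}\sum_{\by\bmod kq}g(\by)\,\e\Big(\frac{a(|\by|^2-N)}k+\frac{\bc\cdot\by}{kq}\Big),\\
 I(\beta,\mathbf u)=\int_{\mathbb R^4}\Phi(\bt)\,\e\big(\beta(|\bt|^2-N)-\mathbf u\cdot\bt\big)\,d\bt .
\end{gather*}

Write $k=k_1k_2$, where $k_1$ is composed of primes dividing $2qN$ and $(k_2,2qN)=1$. Put $\by=\mathbf a+q\mathbf z$ and consider the complete sum over $a$ and $\mathbf z$ modulo $k$, twisted by $\e(v\bar a/k)$. It factors into sums modulo $k_1$ and $k_2$. Modulo $k_1$, each of the four Gauss sums is at most $(2q^2k_1)^{1/2}$, so this factor is $O(q^4k_1^3)$. Modulo $k_2$, completing the squares gives $k_2^2$ times a Kloosterman sum, so this factor is $O(k_2^{5/2+\eps})$ by Weil's bound. Completing the interval, we deduce that
\[
 \sumstar{\bar a\in\mathcal I}S(a,k,\bc)\ll k^{-3/2+\eps}k_1^{1/2}
\]
for any interval $\mathcal I$ modulo $k$. Moreover,
\[
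 \sum_{k\sim K}k_1^{1/2}\ll K\prod_{p\mid2qN}(1-p^{-1/2})^{-1}\ll KX^\eps .
\]

The second derivative test gives $I(\beta,\mathbf u)\ll U^4\min(X^4,\beta^{-2})$. By repeated partial integration, the terms with $|\bc|_\infty>kq(8|\beta|X+UX^{\eps-1})$ are negligible. This leaves $O((qU)^4X^\eps)$ vectors $\bc$. If a vector $\bc\ne0$ remains, then either $|\beta|\gg1/(kqX)$ or $k\gg X^{1-\eps}/(qU)$. In both cases the integral of $|I|$ over the relevant $\beta$ is $O(kqU^5X^{1+\eps})$. The same bound holds for $\bc=0$ and $|\beta|>1/(2kX)$. Hence, up to an error
\[
 \ll q^5U^9X^{1+\eps}\sum_{k\le X}k^{-1/2}k_1^{1/2}\ll q^5U^9X^{3/2+\eps},
\]
our sum equals
\[
 \sum_{k\le X}\ \sumstar{a\bmod k}S(a,k,0)\int_{\mathbb R}I(\beta,0)\,d\beta .
\]
By Fourier inversion the integral is $\int\Phi\,d\mu_\infty\ll X^2$. The series for $\mathfrak S(g)$ converges absolutely in $k$, and its terms with $k>X$ sum to $O(X^{-1/2+\eps})$. The lemma follows.
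\end{proof}

Fix $\delta\in\mathcal S$ and $\delta'\in\mathcal S'$. For primitive characters $\chi_j$ with conductors $r_j\le Q$, put
\[
 g_{\boldsymbol\chi}(\bx)=1_{\delta\mid x_1+ix_2}\,1_{\delta'\mid x_3+ix_4}\prod_{j=1}^4\Lambda_{\chi_j}(x_j),\qquad
 \mathfrak S_0=\frac1{DD'}\prod_{p\mid N}\Big(1+\frac1p\Big).
\]

\begin{lemma}\label{lem5.2}
We have
\[
 \mathfrak S(g_{\boldsymbol\chi})\ll\mathfrak S_0\prod_{p\mid r_1r_2r_3r_4,\ p\nmid DD'}\frac Cp .
\]
If all four characters are trivial, then $\mathfrak S(g_{\boldsymbol\chi})\gg\mathfrak S_0$. The implied constants are independent of $\eta$.
\end{lemma}

\begin{proof}
Put $h_p(y)=\frac p{p-1}1_{p\nmid y}-1$, so that $\mu(l)c_l/\phi(l)=\prod_{p\mid l}h_p$ for squarefree $l$. For a locally constant function $g$ on $\Z_p^4$, let
\begin{equation}\label{eq5.1}
 \sigma_p(g)=\sum_{m\ge0}\ \sumstar{a\bmod p^m}\int_{\Z_p^4}g(\by)\,\e\Big(\frac{a(|\by|^2-N)}{p^m}\Big)d\by
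 =\lim_{m\to\infty}p^m\int_{|\by|^2\equiv N\ (p^m)}g(\by)\,d\by .
\end{equation}
Expand each $\Lambda_{\chi_j}$ as a sum over squarefree $l_j$. The term $(l_1,\dots,l_4)$ contributes $\prod_pA_p(S_p)$ to $\mathfrak S(g_{\boldsymbol\chi})$, where $S_p=\{j:p\mid l_j\}$ and
\[
 A_p(S)=\sigma_p\bigg(\mathbf 1_p(\by)\prod_{j:\,p\mid r_j}\frac p{p-1}\bar\chi_{j,p}(y_j)\prod_{j\in S}h_p(y_j)\bigg).
\]
Here $\chi_{j,p}$ is the $p$-component of $\chi_j$, and $S$ is a set of indices $j$ with $p\nmid r_j$. The function $\mathbf 1_p$ is the indicator of the divisibility condition at $p$, so $\mathbf 1_p=1$ if $p\nmid DD'$.

Suppose that $p\nmid DD'$. The integral in \eqref{eq5.1} is then a product of four integrals, each $O(p^{-m/2})$. For a character factor, the integral vanishes unless the character is defined modulo $p^m$. In that case it is $p^{-m}$ times a sum of $O(1)$ Gauss sums, attached to the square roots of the character. Thus the terms $m\ge2$ contribute $O(p^{-2})$, and the term $m=1$ contributes $O(p^{-1})$.

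When $m=1$, an integral containing $h_p$ is in fact $O(p^{-1})$. The term $m=0$ vanishes if a character or a factor $h_p$ is present. If neither is present and $p$ is odd, the term $m=1$ equals $p^{-2}c_p(N)$. Therefore $A_p(S)\ll p^{-1}$ if $p\mid r_1r_2r_3r_4$, and otherwise
\begin{equation}\label{eq5.2}
 A_p(\emptyset)=1+p^{-1}1_{p\mid N}+O(p^{-2}),\qquad A_p(S)\ll p^{-3/2}\quad(S\ne\emptyset).
\end{equation}

Suppose next that $p\mid D$; the case $p\mid D'$ is the same. The conditions modulo $p$ are $y_1\equiv\iota y_2$, with a fixed root $\iota^2\equiv-1$, and $y_3^2+y_4^2\equiv N$. They have $p(p-1)$ solutions, of which $O(p)$ have a zero coordinate. Since $p\nmid N$, Hensel's lemma gives each solution the mass $p^{-3}$. Hence
\begin{equation}\label{eq5.3}
 |A_p(\emptyset)|\le p^{-1}+O(p^{-2}),\qquad A_p(S)\ll p^{-2}\quad(S\ne\emptyset),
\end{equation}
and $A_p(\emptyset)=p^{-1}-p^{-2}$ when the characters are trivial. The upper bound now follows from \eqref{eq2.3} and the inequality $|\mathfrak S(g_{\boldsymbol\chi})|\le\prod_p\sum_S|A_p(S)|$.

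Let all the characters be trivial. By Rankin's trick, removing the restrictions $l_j\le Q$ changes $\mathfrak S(g_{\boldsymbol\chi})$ by at most
\[
 Q^{-1/4}\prod_p\Big(|A_p(\emptyset)|+p^{1/4}\sum_{S\ne\emptyset}|A_p(S)|\Big)\ll(DD'/Q)^{1/4}\,\mathfrak S_0=o(\mathfrak S_0).
\]
The unrestricted sum is $\prod_pB_p$, where
\[
 B_p=\sum_SA_p(S)=\Big(\frac p{p-1}\Big)^4\sigma_p\big(\mathbf 1_p\,1_{p\nmid y_1y_2y_3y_4}\big).
\]
By \eqref{eq5.2} and \eqref{eq5.3}, it remains to bound $B_p$ from below for bounded $p$. Since $N\equiv4\pmod8$, we have $B_2=8$. For odd $p$, the congruence $|\by|^2\equiv N\pmod p$ has a solution in units. This follows from $N\equiv1\pmod3$ when $p=3$, and from the Cauchy--Davenport theorem when $p\ge5$. Hensel's lemma then gives $B_p\ge p^{-3}$.
\end{proof}

\subsection*{Proof of Proposition \ref{prop3}}

We treat each pair $\delta,\delta'$ separately and expand the four factors $\Lambda^\sharp$ over $\mathcal Z$, which has $O(Q^5)$ elements. Each $g_{\boldsymbol\chi}$ is a sum of at most $Q^4$ functions of size $O(L^4)$ and of period at most $Q^5$. We apply Lemma \ref{lem5.1} to these, with $\Phi_j(t)=W_j(t)t^{\rho_j-1}$ and $U=Q^3$. The total error is $O(Q^{96}X^{3/2+\eps})=O(X^{7/4})$. The main term is
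\[
 \int W_1(t_1)\cdots W_4(t_4)\,\Sigma(\bt)\,d\mu_\infty(\bt),\qquad
 \Sigma(\bt)=\sum_{(\chi_j,\rho_j)\in\mathcal Z}\mathfrak S(g_{\boldsymbol\chi})\prod_{j=1}^4\nu_{\rho_j}t_j^{\rho_j-1}.
\]

The function $\Sigma$ is real, and we bound it from below in the manner of Montgomery and Vaughan \cite{MV}. On the support of the integrand we have $t_j\ge X^{1/2}$. By Lemma \ref{lem5.2}, the term with all $\rho_j=1$ is $\gg\mathfrak S_0$. By the same lemma and \eqref{eq2.1}, the terms containing a non-exceptional zero contribute $O(\mathfrak S_0\exp(-1/(C\eta)))$. We now fix $\eta$ so small that this is less than half of the first term.

At most fifteen terms remain, and each involves $\tilde\chi$. Since $(\tilde r,DD')=1$, they contribute $O(\mathfrak S_0\prod_{p\mid\tilde r}C/p)$. This is $o(\mathfrak S_0)$, because $\tilde r\to\infty$ and $\tilde r/(\tilde r,8)$ is squarefree. Thus $\Sigma(\bt)\gg\mathfrak S_0\ge1/(DD')$.

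Finally, $(\xi_1,\dots,\xi_4)$ lies on the sphere, so
\[
 \int W_1(t_1)\cdots W_4(t_4)\,d\mu_\infty\gg H^3/X=X^2\Delta^{-3}.
\]
By \eqref{eq2.3} the error $O(X^{7/4})$ is negligible, and the proposition follows. This completes the proof of Theorem \ref{thm2}. \qed

\section{The proofs of Theorems \ref{thm1} and \ref{thm3}}

We take $c=c_0/2$. Theorem \ref{thm1} follows from the case $N=n$, $\xi_1=\dots=\xi_4=(n/4)^{1/2}$ of Theorem \ref{thm2}.

For Theorem \ref{thm3}, put $x=(n/5)^{1/2}$ and $N=n-p_5^2$. Since $p_5>3$, we have $N\equiv4\pmod{24}$. Also
\[
 (N/4)^{1/2}=x-\tfrac14(p_5-x)+O(H^2/x),
\]
which lies within $H/2$ of $x$. Theorem \ref{thm2} gives $N=p_1^2+\dots+p_4^2$ with
\[
 |p_j-(N/4)^{1/2}|\le N^{1/2-2c/\log\log N}\le H/2 .
\]
Hence $p_1,\dots,p_5$ satisfy \eqref{eq1.1}.

\section{Final remarks}

\begin{enumerate}
\item One expects \eqref{eq1.1} to be soluble with $H=n^{1/4+\eps}$ for every $s\ge4$. The exponent $1/4$ could not be lowered, by an observation going back to Wright \cite{Wr}: a solution gives $0\le sn-(p_1+\dots+p_s)^2\ll H^2$, whereas $sn$ may be at distance $\gg n^{1/2}$ from every square. Theorem \ref{thm1} falls short of this, and we have not obtained $H=n^{\theta/2}$ with $s=4$ for any fixed $\theta<1$.

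\item The only step that does not save a power of $N$ is the treatment of the terms $\delta_1=\delta_2$ in \eqref{eq3.3}. The saving there is a number of representations of one integer as a sum of two squares, which is at most $N^{O(1/\log\log N)}$. So, apart from the value of $c$, Theorem \ref{thm1} is the limit of the averaging argument in Section \ref{sec3}.

\item The recent zero-free half-plane for Dirichlet $L$-functions \cite{OAI} would allow the zeros to be dropped from $\Lambda^\sharp$, which would shorten Sections \ref{sec4} and \ref{sec5}. We have not used it.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Ba} C. Bauer, \emph{A note on sums of five almost equal prime squares}, Arch. Math. (Basel) \textbf{69} (1997), 20--30.

\bibitem{Ga} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. \textbf{11} (1970), 329--339.

\bibitem{Go} W. T. Gowers, \emph{A new proof of Szemer\'edi's theorem for arithmetic progressions of length four}, Geom. Funct. Anal. \textbf{8} (1998), 529--551.

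\bibitem{Gr} B. Green, \emph{On S\'ark\"ozy's theorem for shifted primes}, J. Amer. Math. Soc. \textbf{37} (2024), 1121--1201.

\bibitem{GP} B. Green and S. Peluse, \emph{Sums of four squares of primes}, preprint (2026), arXiv:2612.18845.

\bibitem{GT} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. (2) \textbf{175} (2012), 465--540.

\bibitem{HB} D. R. Heath-Brown, \emph{The ternary Goldbach problem}, Rev. Mat. Iberoamericana \textbf{1} (1985), 45--59.

\bibitem{Hua} L. K. Hua, \emph{Some results in the additive prime number theory}, Q. J. Math. (Oxford) \textbf{9} (1938), 68--80.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, Providence, 2004.

\bibitem{KL} A. Kumchev and T. Li, \emph{Sums of almost equal squares of primes}, J. Number Theory \textbf{132} (2012), 608--636.

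\bibitem{KLiu} A. Kumchev and H. Liu, \emph{On sums of powers of almost equal primes}, J. Number Theory \textbf{176} (2017), 344--364.

\bibitem{LLZ} J. Y. Liu, G. S. L\"u and T. Zhan, \emph{Exponential sums over primes in short intervals}, Sci. China Ser. A \textbf{49} (2006), 611--619.

\bibitem{LZ} J. Y. Liu and T. Zhan, \emph{On sums of five almost equal prime squares}, Acta Arith. \textbf{77} (1996), 369--383.

\bibitem{MRT} K. Matom\"aki, M. Radziwi\l\l\ and T. Tao, \emph{Fourier uniformity of bounded multiplicative functions in short intervals on average}, Invent. Math. \textbf{220} (2020), 1--58.

\bibitem{MS} K. Matom\"aki and X. Shao, \emph{Discorrelation between primes in short intervals and polynomial phases}, Int. Math. Res. Not. (2021), no. 16, 12330--12355.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{The exceptional set in Goldbach's problem}, Acta Arith. \textbf{27} (1975), 353--370.

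\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\re s>7/8$}, preprint (2026), github.com/openai/math.

\bibitem{Sa} J. Salmensuu, \emph{On the Waring--Goldbach problem with almost equal summands}, Mathematika \textbf{66} (2020), 255--296.

\bibitem{Sh} P. Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. \textbf{313} (1980), 161--170.

\bibitem{WW} B. Wei and T. D. Wooley, \emph{On sums of powers of almost equal primes}, Proc. London Math. Soc. (3) \textbf{111} (2015), 1130--1162.

\bibitem{Wr} E. M. Wright, \emph{The representation of a number as a sum of four `almost equal' squares}, Q. J. Math. (Oxford) \textbf{8} (1937), 278--279.

\end{thebibliography}
\end{document}
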